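\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title[Formality and the hard Lefschetz property]{Formality and the hard Lefschetz property of solvmanifolds: a converse theorem and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

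\begin{document}

\begin{abstract}
Let $\Gamma$ be a lattice in a simply connected solvable Lie group $G$. Kasuya proved that if $G=\R^{n}\ltimes_{\phi}\R^{m}$ with $\phi$ semi-simple, then $\Gamma\backslash G$ is formal and all its symplectic forms have the hard Lefschetz property. We prove that both statements have a converse when $\Gamma$ is abelian-by-nilpotent, in particular when $G$ is two-step solvable. This answers a question of Andrada and Garrone, and shows that the two properties are equivalent for symplectic manifolds in this class. The equivalence fails for three-step solvable groups: we construct a completely solvable solvmanifold which has the hard Lefschetz property and is not formal.
\end{abstract}

\maketitle

\section{Introduction}

Formality and the hard Lefschetz property are two basic topological consequences of a K\"ahler metric. Among nilmanifolds, each of them characterizes the tori, by theorems of Hasegawa \cite{H} and of Benson and Gordon \cite{BG1}. For a compact aspherical manifold with torsion-free virtually polycyclic fundamental group $\Gamma$, Kasuya \cite{K1} found a sufficient condition for both properties: the unipotent hull ${\bf U}_{\Gamma}$ is abelian. For a lattice in a simply connected solvable Lie group $G$, he showed that this condition means $G=\R^{n}\ltimes_{\phi}\R^{m}$ with $\phi$ semi-simple. The purpose of this paper is to study when the condition is necessary, and whether the hard Lefschetz property forces formality.

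Let $\fu$ be the real Lie algebra of ${\bf U}_{\Gamma}$ and $T$ a maximal reductive subgroup of the real algebraic hull of $\Gamma$ (see Section \ref{hull}). A group is {\em abelian-by-nilpotent} if it has an abelian normal subgroup with nilpotent quotient. Nilpotent groups and two-step solvable groups are examples. We first prove:

\begin{theorem}\label{A}
Let $M$ be a compact aspherical manifold whose fundamental group $\Gamma$ is polycyclic and abelian-by-nilpotent. The following conditions are equivalent:\\
$(1)$ $M$ is formal.\\
$(2)$ The differential of $(\bigwedge\fu^{\ast})^{T}$ is zero.\\
If $\omega$ is any symplectic form on $M$, they are also equivalent to:\\
$(3)$ $(M,\omega)$ has the hard Lefschetz property.
\end{theorem}

For solvmanifolds this leads to the converse of Kasuya's theorem.

\begin{theorem}\label{B}
Let $\Gamma$ be an abelian-by-nilpotent lattice in a simply connected solvable Lie group $G$. The following conditions are equivalent:\\
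$(1)$ $\Gamma\backslash G$ is formal.\\
$(2)$ $G\cong\R^{n}\ltimes_{\phi}\R^{m}$ for a semi-simple action $\phi$.\\
If $\omega$ is any symplectic form on $\Gamma\backslash G$, they are also equivalent to each of:\\
$(3)$ $(\Gamma\backslash G,\omega)$ has the hard Lefschetz property.\\
$(4)$ The Lefschetz maps of $\omega$ are injective on $H^{1}$ and on $H^{2}$.
\end{theorem}

Therefore we have:

\begin{corollary}\label{AG}
Let $G=\R^{n}\ltimes_{\phi}\R^{m}$ with $\phi$ not semi-simple, and let $\Gamma$ be any lattice in $G$. Then $\Gamma\backslash G$ is not formal, and no symplectic form on it has the hard Lefschetz property.
\end{corollary}

Andrada and Garrone \cite{AG} proved the assertion on symplectic forms, with failure in degree $1$ or $2$, when $n=1$ and $G$ is completely solvable. The general case is the Question in their introduction. For $n=1$, formality was studied by Macr\`i \cite{M}; see also \cite{BFM} for Jordan blocks as an obstruction to the formality of mapping tori. In \cite{K2}, Kasuya characterized condition $(2)$ of Theorem \ref{B} by versions of the two properties with coefficients in local systems. Those versions are stronger than the ones considered here.

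Some hypothesis on $\Gamma$ is needed. There is an eight-dimensional formal solvmanifold with the hard Lefschetz property and non-abelian unipotent hull, which goes back to Benson and Gordon \cite{BG2} and Sawai \cite{S} (see \cite{K2}). We show that the two properties do not even bound the nilpotency step of the hull. Let $F_{\ell}$ be the manifold of complete flags in $\C^{\ell}$.

\begin{proposition}\label{C}
For every $\ell\ge2$ there is a completely solvable solvmanifold $M_{\ell}$, with unipotent hull of step exactly $\ell-1$, whose de Rham complex is weakly equivalent to $H^{\ast}((S^{1})^{\ell-1}\times F_{\ell},\R)$. In particular $M_{\ell}$ is formal. For odd $\ell$ it is symplectic, and all its symplectic forms have the hard Lefschetz property.
\end{proposition}

It remains to compare the two properties with each other. Formal symplectic solvmanifolds without the hard Lefschetz property are known (see \cite{Boc}). In the other direction, Cavalcanti \cite{C} constructed non-formal manifolds with the hard Lefschetz property by blowing up. To our knowledge no solvmanifold of this kind was known. Using the Lie algebras behind Proposition \ref{C}, we prove:

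\begin{theorem}\label{D}
There is a simply connected, completely solvable, three-step solvable Lie group $G$ of dimension $82$ with a lattice $\Gamma$ such that:\\
$(1)$ $\Gamma\backslash G$ has an invariant symplectic form with the hard Lefschetz property.\\
$(2)$ $\Gamma\backslash G$ has a non-trivial triple Massey product, and so is not formal.\\
$(3)$ $\Gamma\backslash G$ also has an invariant symplectic form without the hard Lefschetz property.
\end{theorem}

Thus for two-step solvable groups the hard Lefschetz property implies formality and is independent of the symplectic form, and both statements are false for three-step solvable groups.

\medskip
{\em Notations and terminology}: Manifolds are connected and have no boundary. Cohomology has real coefficients, and we usually omit the sign $\wedge$. A DGA is a commutative differential graded algebra. Two DGAs are {\em weakly equivalent} if a chain of quasi-isomorphisms joins them. A DGA is {\em formal} if it is weakly equivalent to its cohomology, and a manifold is formal if its de Rham complex is. The {\em Lefschetz maps} of a symplectic $2p$-manifold are $[\omega]^{p-j}:H^{j}\to H^{2p-j}$ for $j\le p$. The {\em hard Lefschetz property} says that all of them are bijective. A solvable Lie group is {\em completely solvable} if all operators ${\rm ad}_{X}$ have real eigenvalues. Bold letters denote algebraic groups.

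\section{Algebraic hulls and cohomology}\label{hull}

We collect the results that we use. Let $\Gamma$ be a torsion-free polycyclic group. Its algebraic hull ${\bf H}_{\Gamma}$ is a solvable $\Q$-algebraic group containing $\Gamma$ as a Zariski-dense subgroup of rational points. The unipotent radical ${\bf U}_{\Gamma}$ has dimension ${\rm rank}\,\Gamma$ and contains its own centralizer. Write ${\bf H}_{\Gamma}={\bf T}\ltimes{\bf U}_{\Gamma}$ with ${\bf T}$ reductive and defined over $\Q$. All elements of ${\bf T}$ are semi-simple, and $T={\bf T}(\R)$ is Zariski-dense in ${\bf T}$. Put
\[\cA=(\textstyle\bigwedge\fu^{\ast})^{T}.\]

\begin{theorem}[{\cite[Theorem 1.8]{B}}]\label{baues}
There is a compact aspherical manifold $M_{\Gamma}$ with fundamental group $\Gamma$ and a quasi-isomorphism from $\cA$ to its de Rham complex.
\end{theorem}

Every aspherical manifold with fundamental group $\Gamma$ is homotopy equivalent to $M_{\Gamma}$. So its formality and its cohomology ring are determined by $\cA$.

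A simply connected solvable Lie group $G$ has an algebraic hull ${\bf H}_{G}$ as well. It is a connected solvable $\R$-algebraic group with $G\subset{\bf H}_{G}(\R)$, and we denote its unipotent radical by ${\bf U}_{G}$.

\begin{theorem}[{\cite[Sections 2 and 4]{K1}}]\label{kasuya}
Let $\Gamma$ be a lattice in $G$, and $\mathfrak g$ the Lie algebra of $G$.\\
$(1)$ ${\bf H}_{\Gamma}$ is the Zariski-closure of $\Gamma$ in ${\bf H}_{G}$, and ${\bf U}_{\Gamma}={\bf U}_{G}$.\\
$(2)$ $\fu$ is the nilradical $\{X-d_{X}\mid X\in\mathfrak g\}$ of the semi-simple splitting of $\mathfrak g$. For $\mathfrak g=\R^{n}\ltimes\R^{m}$, one can take $d_{X+Y}$ to be the semi-simple part of ${\rm ad}_{X}$, where $X\in\R^{n}$ and $Y\in\R^{m}$.\\
$(3)$ $\fu$ is abelian if and only if $G\cong\R^{n}\ltimes_{\phi}\R^{m}$ with $\phi$ semi-simple.
\end{theorem}

\section{Proof of Theorem \ref{A}}

In this section $\Gamma$ is torsion-free polycyclic, and $\Delta$ is an abelian normal subgroup with $\Gamma/\Delta$ nilpotent.

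\subsection{\bf A splitting of the unipotent hull}
Write $\fu=\fa\oplus V$, where $\fa=\fu^{T}$ and $V$ is the sum of the non-trivial irreducible $T$-submodules. Let ${\bf D}$ be the Zariski-closure of $\Delta$.

\begin{lemma}\label{split}
$V$ is contained in the Lie algebra of ${\bf D}$ and is an abelian ideal of $\fu$.
\end{lemma}

\begin{proof}
The group ${\bf D}$ is abelian and normal, and ${\bf H}_{\Gamma}/{\bf D}$ is nilpotent. Let $t\in T$. Some iterate of $x\mapsto txt^{-1}x^{-1}$ is constant on ${\bf H}_{\Gamma}/{\bf D}$. Differentiating at the identity, we see that ${\rm Ad}_{t}-1$ is nilpotent on the Lie algebra of this quotient. It is also semi-simple, so it is zero. Hence $V$ lies in the Lie algebra of ${\bf D}$, and $[V,V]=0$. Since ${\rm ad}_{X}$ commutes with $T$ for $X\in\fa$, we have $[\fa,V]\subset V$.
\end{proof}

Put $B=(\bigwedge V^{\ast})^{T}$. The subalgebra $\fa$ acts on $B$ by nilpotent derivations, and $B^{1}=0$. By the lemma,
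\[\cA=\textstyle\bigoplus_{q}\bigwedge\fa^{\ast}\otimes B^{q}\]
is the direct sum of the cochain complexes of $\fa$ with coefficients in the modules $B^{q}$. So the differential of $\cA$ is zero if and only if $\fa$ is abelian and acts trivially on $B$.

\subsection{\bf Formality}

\begin{proposition}\label{formal}
If $\cA$ is formal, then $\fa$ is abelian and acts trivially on $B$.
\end{proposition}

\begin{proof}
Put $H=H^{\ast}(\cA)$ and $E=\bigwedge\fa^{\ast}$. There are a Sullivan model $\rho:\cM\to\cA$ and a quasi-isomorphism $\psi:\cM\to H$ which induce the same map on cohomology. Since $\fa$ is nilpotent, $E$ is a Sullivan algebra. So the inclusion $E\to\cA$ lifts up to homotopy to a morphism $j:E\to\cM$. Restriction to $\fa$ is a retraction $\cA\to E$. Hence the composite of $\psi j$ with $H\to H^{\ast}(E)$ is a quasi-isomorphism, and $E$ is formal. By Hasegawa's theorem \cite{H}, the nilpotent Lie algebra $\fa$ is abelian.

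Now $E$ is generated by cocycles of degree one, and $\cA$ has no non-zero coboundaries in that degree. So $\rho j$ equals the inclusion, and $\rho,\psi$ are quasi-isomorphisms of differential $E$-modules. They induce isomorphisms on the differential ${\rm Tor}^{E}(\R,-)$ (see \cite[Sections 6 and 20]{FHT}). Since $\fa$ acts nilpotently on $B$, the module $\cA$ is semi-free. Hence
\[{\rm Tor}^{E}(\R,H)\cong H^{\ast}(\R\otimes_{E}\cA)=B.\]
The differentials of $E$ and $H$ vanish, so the left side is the direct sum of the ordinary groups ${\rm Tor}^{E}_{i}(\R,H)$. It is finite-dimensional, so the minimal free resolution of $H$ is finite. An exterior algebra is local and self-injective. Therefore $H$ is a free $E$-module, and its rank is $\dim B$.

Each direct summand $H^{\ast}(\fa,B^{q})$ of $H$ is then a free graded $E$-module. It lives in degrees $0,\dots,\dim\fa$, and $E$ is non-zero in degree $\dim\fa$. So all its free generators have degree $0$, and its rank is $\dim(B^{q})^{\fa}$. Summing over $q$ gives $\dim B=\dim B^{\fa}$.
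\end{proof}

\subsection{\bf The hard Lefschetz property}
Let $\omega$ be a symplectic form on $M$. Since $B^{1}=0$, its class is represented by $\omega_{0}+\omega_{1}$ with $\omega_{0}\in\bigwedge^{2}\fa^{\ast}$ and $\omega_{1}\in B^{2}$. Both terms are closed, so $\omega_{1}$ is $\fa$-invariant. Both are non-degenerate, because the top power of $[\omega]$ is non-zero. Write $\dim\fa=2k$, $\dim V=2m$ and $p=k+m$.

\begin{proposition}\label{lef}
$(1)$ If $\fa$ is not abelian, the Lefschetz map on $H^{1}$ is not injective.\\
$(2)$ If $\fa$ is abelian and acts non-trivially on $B^{q}$, the Lefschetz map on $H^{j}$ is not injective for some $1\le j\le q$.
\end{proposition}

\begin{proof}
(1) We use the argument of \cite{BG1}. Take a non-zero $Z\in[\fa,\fa]$ which is central in $\fa$. Then $x=\iota_{Z}\omega_{0}$ is closed and non-zero. For a closed $y\in\fa^{\ast}$ we have $k\,yx\omega_{0}^{k-1}=y(Z)\omega_{0}^{k}=0$. By Poincar\'e duality for $\fa$, the form $x\omega_{0}^{k-1}$ is exact. Hence so is $x(\omega_{0}+\omega_{1})^{p-1}$, which is a multiple of $x\omega_{0}^{k-1}\omega_{1}^{m}$.

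(2) The Lefschetz decomposition of $\bigwedge V^{\ast}$ with respect to $\omega_{1}$ commutes with $T$ and $\fa$. So $\fa$ acts non-trivially on the primitive part $B^{j}_{0}$ of $B^{j}$ for some $1\le j\le\min(q,m)$. By Engel's theorem, $\fa\cdot B^{j}_{0}$ contains a non-zero $\fa$-invariant element $b$. Its class in $H^{j}(\cA)$ is non-zero. Since $\omega_{1}^{m-j+1}b=0$ and $\omega_{0}^{k+1}=0$, the form $(\omega_{0}+\omega_{1})^{p-j}b$ is a multiple of
\[\omega_{0}^{k}\,\omega_{1}^{m-j}b\in\textstyle\bigwedge^{2k}\fa^{\ast}\otimes(\fa\cdot B)=d\big(\bigwedge^{2k-1}\fa^{\ast}\otimes B\big).\qedhere\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{A}}]
By Propositions \ref{formal} and \ref{lef}, each of $(1)$ and $(3)$ implies $(2)$. The converse implications follow as in \cite[Section 5]{K1}. If $(2)$ holds, then $\cA=H^{\ast}(M)$, so $M$ is formal. The Lefschetz maps are restrictions of those of the symplectic vector space $\fu$. They are injective, and hence bijective by Poincar\'e duality.
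\end{proof}

\section{Proof of Theorem \ref{B}}

We keep the above notation and suppose that $\Gamma$ is a lattice in $G$. Then ${\bf T}$ embeds in the torus ${\bf H}_{G}/{\bf U}_{G}$. So $V_{\C}$ is a direct sum of weight spaces $V_{\lambda}$ with $\lambda\ne1$, each stable under $\fa$. We regard the weights as characters of ${\bf H}_{\Gamma}$. They are determined by their restrictions to $\Gamma$, and these restrictions are the composition factors of the $\Gamma$-module $V_{\C}$.

\begin{lemma}\label{unit}
For every weight $\lambda$ of $V_{\C}$ and every $\gamma\in\Gamma$, the number $\lambda(\gamma)$ is an algebraic unit.
\end{lemma}

\begin{proof}
We may replace $\Delta$ by $\Delta\cap[\Gamma,\Gamma]$, which lies in ${\bf U}_{\Gamma}(\Q)$. Then $\log\Delta$ is a finitely generated $\Gamma$-invariant group of rational vectors in $\fu$. By Lemma \ref{split} its span contains $V$. On this span $\Gamma$ acts by invertible integer matrices.
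\end{proof}

\begin{proposition}\label{detect}
Suppose that $\fa$ is abelian and $\fu$ is not. Then $\fa$ acts non-trivially on $B$. If $V$ has a $T$-invariant symplectic form, then $\fa$ acts non-trivially on $B^{2}$.
\end{proposition}

\begin{proof}
Let $\lambda_{1},\dots,\lambda_{r}$ be the distinct weights of $[\fu,\fu]_{\C}=[\fa,V]_{\C}\neq0$. Then $\fa$ acts non-trivially and nilpotently on each $V_{\lambda_{i}}$, so $\dim V_{\lambda_{i}}\ge2$. Note that a tensor product of non-zero nilpotent $\fa$-modules is non-trivial as soon as one factor is, because the other factors contain invariant vectors.

We claim that if $\lambda=\lambda_{i}$ is real on $\Gamma$ and takes a negative value, then $\fa$ acts non-trivially on $\bigwedge^{2}V_{\lambda}$. Indeed, $[\fu,\fu]$ is a real representation of $G$ by Theorem \ref{kasuya}(1). By Lie's theorem, the composition factors of its complexification are characters of $G$. The real ones are positive because $G$ is connected, and the others occur in conjugate pairs. So $\lambda$ has even multiplicity in $[\fu,\fu]_{\C}$. Hence $\dim[\fa,V_{\lambda}]\ge2$ and $\dim V_{\lambda}\ge3$. Choose $X\in\fa$ and $v,v'\in V_{\lambda}$ with $v,Xv,v'$ linearly independent. Then $v\wedge X(v\wedge v')\ne0$, and the claim follows.

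The $\Gamma$-module $[\fu,\fu]$ is defined over $\Q$, so the set $\{\lambda_{i}|_{\Gamma}\}$ is stable under Galois conjugation. Thus $\varepsilon=\lambda_{1}\cdots\lambda_{r}$ has rational values on $\Gamma$. By Lemma \ref{unit}, $\varepsilon^{2}=1$. If $\varepsilon=1$, then $B_{\C}$ contains the non-trivial $\fa$-module $\bigotimes_{i}V_{\lambda_{i}}^{\ast}$. If $\varepsilon\ne1$, then some $\lambda_{i}$ is real and takes a negative value, since the non-real ones occur in conjugate pairs. In this case $B_{\C}$ contains $\bigotimes_{i}\bigwedge^{2}V_{\lambda_{i}}^{\ast}$, which is non-trivial by the claim.

Suppose that $V$ has a $T$-invariant symplectic form, and put $\lambda=\lambda_{1}$. Then $V_{\lambda^{-1}}\ne0$. If $\lambda^{2}\ne1$, then $B^{2}_{\C}$ contains the non-trivial module $V_{\lambda}^{\ast}\otimes V_{\lambda^{-1}}^{\ast}$. If $\lambda^{2}=1$, then $\lambda$ takes the value $-1$, and $B^{2}_{\C}$ contains $\bigwedge^{2}V_{\lambda}^{\ast}$, which is non-trivial by the claim.
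\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{B}}]
By Theorem \ref{kasuya}(3), condition $(2)$ says that $\fu$ is abelian. It implies $(1)$ and $(3)$ by Theorem \ref{A}, and $(3)$ implies $(4)$. If $(1)$ holds, then $\fu$ is abelian by Propositions \ref{formal} and \ref{detect}. If $(4)$ holds, then by Proposition \ref{lef} the algebra $\fa$ is abelian and acts trivially on $B^{2}$. Since $\omega_{1}$ is a $T$-invariant symplectic form on $V$, Proposition \ref{detect} again shows that $\fu$ is abelian.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{AG}}]
There are $X\in\R^{n}$ and $Y\in\R^{m}$ such that the nilpotent part of ${\rm ad}_{X}$ does not annihilate $Y$. In the notation of Theorem \ref{kasuya}(2), this says $[X-d_{X},Y]\ne0$. So $\fu$ is not abelian, and condition $(2)$ of Theorem \ref{B} fails.
\end{proof}

\section{Examples associated with flag manifolds}

\begin{definition}
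A finite-dimensional graded vector space $H$ with an operator $L$ of degree $2$ is {\em Lefschetz with center} $c\in\Z$ if $L^{j}:H^{c-j}\to H^{c+j}$ is bijective for all $j\ge0$.
\end{definition}

Equivalently, $L$ is the raising operator of an $\mathfrak{sl}_{2}$-action in which $H^{j}$ has weight $j-c$. Hence a tensor product of Lefschetz spaces, with the operator $L\otimes1+1\otimes L$, is Lefschetz, and the centers add. Direct summands inherit the property, and a non-zero space has at most one center.

\subsection{\bf Construction of lattices}
Let $N$ be a simply connected nilpotent Lie group whose Lie algebra $\fn$ is defined over $\Q$. Suppose that $\fn^{\ast}$ is graded over $\Q$ by a free abelian group $X$ of finite rank, and that $d$ preserves the induced grading of $\bigwedge\fn^{\ast}$. We call the $X$-degree the {\em weight}. For a subspace $\cL\subset X_{\Q}$, put
\[\fs=\{s\in{\rm Hom}(X,\R)\mid s(\cL)=0\}.\]
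This space acts on $\fn$ by commuting diagonal derivations, so we have a completely solvable group $\fs\ltimes N$.

\begin{lemma}\label{lattice}
Suppose that a finite cyclic group $\langle\sigma\rangle$ acts on $\fn$ by rational automorphisms and on $X$, compatibly with the grading. Suppose that $\sigma\cL=\cL$ and that $\sigma$ fixes no non-zero element of $X$. Then $\fs\ltimes N$ has a lattice, and the inclusion of
\[\textstyle(\bigwedge\fs^{\ast},0)\otimes\bigoplus_{\lambda\in X\cap\cL}(\bigwedge\fn^{\ast})_{\lambda}\]
in the de Rham complex of the quotient is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let ${\bf S}$ be the split $\Q$-torus with character group $X/(X\cap\cL)$, and ${\bf N}$ the unipotent $\Q$-group of $\fn$. Then $\sigma$ acts on ${\bf S}\ltimes{\bf N}$. Choose a Galois extension $K\subset\R$ of $\Q$ with group $\langle\sigma\rangle$. One exists inside the $p$-th cyclotomic field for any prime $p\equiv1$ modulo twice the order of $\sigma$.

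Twisting ${\bf S}\ltimes{\bf N}$ by this action of ${\rm Gal}(K/\Q)$ gives a connected solvable $\Q$-group ${\bf G}$, isomorphic to ${\bf S}\ltimes{\bf N}$ over $K$. In particular, $\fs\ltimes N$ is the identity component of ${\bf G}(\R)$. The Galois group acts on the characters of ${\bf G}$ through $\sigma$, and $X_{\Q}/\cL$ has no non-zero fixed vector. So ${\bf G}$ has no non-trivial $\Q$-character. For a connected solvable $\Q$-group with this property, ${\bf G}(\Z)$ is cocompact in ${\bf G}(\R)$ (\cite{BH}, \cite{MT}). This gives the lattice.

By Hattori's theorem \cite{Hat}, the invariant forms compute the cohomology of a completely solvable solvmanifold. On these forms $\fs$ acts diagonally, and it acts trivially on their cohomology. So we may pass to the $\fs$-invariant subalgebra, which is the DGA in the statement.
\end{proof}

\subsection{\bf The Lie algebras $\fn_{\ell}$}
Consider the oriented cycle $1\to2\to\dots\to\ell\to1$. Its paths of lengths $1,\dots,\ell-1$ span an associative algebra under concatenation, with longer paths set equal to zero. Let $\fn_{\ell}$ be the corresponding Lie algebra. It has dimension $\ell(\ell-1)$ and step $\ell-1$. There is one basis path from $i$ to $j$ for each $i\ne j$. If $\{\theta_{ij}\}$ is the negative of the dual basis, then
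\begin{equation}\label{d}
d\theta_{ij}=\sum_{k}\theta_{ik}\theta_{kj},
\end{equation}
where $k$ runs over the interior vertices of the path from $i$ to $j$.

Give $\theta_{ij}$ the weight $e_{i}-e_{j}$ in the lattice $Q_{\ell}=\{\lambda\in\Z^{\ell}\mid\sum\lambda_{i}=0\}$. The rotation $\sigma\theta_{ij}=\theta_{i+1,j+1}$ is an automorphism, and it fixes no non-zero element of $Q_{\ell}$. Write $A_{\ell,\lambda}$ for the part of weight $\lambda$ in $\bigwedge\fn_{\ell}^{\ast}$, and $H_{\ell,\lambda}$ for its cohomology. For $t\in\R^{\ell}$ put
\[p_{ij}=\theta_{ij}\theta_{ji},\qquad r_{i}=\sum_{j\ne i}p_{ij},\qquad\omega_{t}=\sum_{i}t_{i}r_{i}=\sum_{i<j}(t_{i}-t_{j})p_{ij}.\]
The form $\omega_{t}$ is non-degenerate if and only if the $t_{i}$ are distinct.

The algebra $\fn_{\ell}$ is the nilradical of Feigin's contraction of $\mathfrak{sl}_{\ell}$ (see \cite{PY}); for the cyclic symmetry see \cite{BV}. The next lemma is essentially due to Bott \cite{Bot} and Kostant \cite{Ko}.

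\begin{lemma}\label{flag}
The $r_{i}$ are closed, and $H_{\ell,0}$ is the quotient of the polynomial ring on $r_{1},\dots,r_{\ell}$ by the ideal generated by the symmetric polynomials of positive degree. Thus $H_{\ell,0}\cong H^{\ast}(F_{\ell})$. The DGA $A_{\ell,0}$ is formal. If the $t_{i}$ are distinct, then $(H_{\ell,0},\omega_{t})$ is Lefschetz with center $\ell(\ell-1)/2$.
\end{lemma}

\begin{proof}
The matrix of forms $\Theta=-g^{-1}dg$ on $U(\ell)$ satisfies $d\Theta=\Theta\wedge\Theta$. The invariant complex forms on $F_{\ell}=U(\ell)/U(1)^{\ell}$ are the polynomials of weight zero in the $\Theta_{ij}$ with $i\ne j$. In the differential of such a polynomial, the terms containing diagonal entries cancel. Take the invariant complex structure for which $\Theta_{ij}$ has type $(0,1)$ when $i<j$ and type $(1,0)$ when $i>j$. Comparing types, we see that $\bar\partial$ is given by formula \eqref{d}. So $A_{\ell,0}\otimes\C$ is the invariant Dolbeault complex of $F_{\ell}$.

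Since $F_{\ell}$ is K\"ahler and $U(\ell)$ is compact and connected, this complex computes the Dolbeault cohomology ring, which is $H^{\ast}(F_{\ell},\C)$. Up to a common factor, the forms $r_{i}=d\Theta_{ii}$ represent the Chern classes of the tautological line bundles. So the presentation in the statement is Borel's \cite{Bo}.

The elementary symmetric polynomials form a regular sequence. Hence their Koszul complex maps quasi-isomorphically both to $A_{\ell,0}$ and to $H_{\ell,0}$, which gives formality. For strictly monotone $t$, the class of $\omega_{t}$ is a non-zero multiple of a K\"ahler class. Permutations of the $r_{i}$ are automorphisms of $H_{\ell,0}$, so the last assertion follows from the hard Lefschetz theorem.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{C}}]
Apply Lemma \ref{lattice} to $\fn_{\ell}$ with $X=Q_{\ell}$ and $\cL=0$. We obtain a solvmanifold $M_{\ell}$ with model $\bigwedge\fs^{\ast}\otimes A_{\ell,0}$, where $\dim\fs=\ell-1$. Since $\fs$ acts semi-simply, the unipotent hull has Lie algebra $\R^{\ell-1}\oplus\fn_{\ell}$ (see \cite[Section 2]{K2}). Every class of degree two is represented by $\omega'+\omega_{t}$ with $\omega'\in\bigwedge^{2}\fs^{\ast}$. For odd $\ell$, its top power is non-zero exactly when both terms are non-degenerate, and then this form is symplectic. The proposition now follows from Lemma \ref{flag}.
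\end{proof}

\subsection{\bf Cohomology computations for $\fn_{4}$}
From now on $\ell=4$, and we drop this index from $Q_{4}$, $A_{4,\lambda}$ and $H_{4,\lambda}$. Put
\[\alpha=e_{1}-e_{2},\qquad\pi=(-1,-1,-1,3),\qquad P=\theta_{41}\theta_{42}\theta_{43},\qquad\bar P=\theta_{14}\theta_{24}\theta_{34}.\]
By \eqref{d}, $P$ and $\bar P$ are cocycles. Their weights are $\pi$ and $-\pi$. We also have
\begin{equation}\label{zeta}
d\zeta=\theta_{12}(r_{2}-r_{1})\qquad\text{for}\quad\zeta=\theta_{13}\theta_{32}+\theta_{14}\theta_{42}.
\end{equation}
Poincar\'e duality for $\fn_{4}$ pairs $H^{j}_{\lambda}$ perfectly with $H^{12-j}_{-\lambda}$.

\begin{lemma}\label{alpha}
The map $f(x,y)\mapsto[\theta_{12}f(r_{1},r_{4})]$ induces an isomorphism
\[\R[x,y]/(x^{3},\ y^{2}+2xy+3x^{2})\longrightarrow H_{\alpha}.\]
In particular, $H_{\alpha}$ and $H_{-\alpha}$ vanish in even degrees.
\end{lemma}

\begin{proof}
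We first show that $H_{\alpha}^{\rm odd}=\theta_{12}H_{0}$. Let $C$ be the exterior algebra on the eight forms $\theta_{ik},\theta_{ki}$ with $i\in\{1,2\}$ and $k\in\{3,4\}$. Identify these forms with the matrix units $E_{ik},E_{ki}$. Then the block diagonal algebra $\mathfrak l=\mathfrak{gl}_{2}\oplus\mathfrak{gl}_{2}$ acts on $C$ by derivations, compatibly with the weights. Filter
\[\textstyle\bigwedge\fn_{4}^{\ast}=\bigwedge(\theta_{12},\theta_{21})\otimes\bigwedge(\theta_{34},\theta_{43})\otimes C\]
by the degree in $C$. By \eqref{d}, $d$ is the sum of
\[d_{0}=\theta_{12}\,{\rm ad}E_{21}+\theta_{34}\,{\rm ad}E_{43}\]
and an operator which raises this degree by two.

Decompose $C$ into irreducible $\mathfrak l$-modules. Then the $d_{0}$-complex is a direct sum of tensor products of two complexes of the form $\bigwedge(u,z)\otimes S_{k}$. Here $(u,z)$ is $(\theta_{12},\theta_{21})$ or $(\theta_{34},\theta_{43})$, $S_{k}$ is the irreducible $\mathfrak{sl}_{2}$-module of highest weight $k$, and the differential is $u$ times the lowering operator. Let $v_{+},v_{-}$ be highest and lowest weight vectors of $S_{k}$. The cohomology of this complex has the basis
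\[v_{-},\quad zv_{-},\quad uv_{+},\quad uzv_{+},\qquad\text{of $\mathfrak{sl}_{2}$-weights}\quad -k,\quad -k-2,\quad k+2,\quad k.\]

The weights $0$ and $\alpha$ have $\mathfrak{sl}_{2}\oplus\mathfrak{sl}_{2}$-weights $(0,0)$ and $(2,0)$. Both vanish on the center of $\mathfrak l$. So a monomial of either weight contains as many $\theta_{ik}$ as $\theta_{ki}$, and has even degree in $C$. From the above list we obtain
\[H^{\ast}(A_{0},d_{0})=\langle1,p_{12}\rangle\otimes\langle1,p_{34}\rangle\otimes C^{\mathfrak l},\qquad H^{\rm odd}(A_{\alpha},d_{0})=\theta_{12}H^{\ast}(A_{0},d_{0}).\]
The first space lies in even degrees, so the spectral sequence of $A_{0}$ degenerates. Thus each filtration-homogeneous class in it is represented by the leading term of a $d$-cocycle. Given an odd $d$-cocycle in $A_{\alpha}$, we can therefore raise its filtration by subtracting a coboundary and $\theta_{12}$ times a cocycle of $A_{0}$. The filtration is finite, so $H_{\alpha}^{\rm odd}=\theta_{12}H_{0}$.

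By \eqref{zeta}, $H^{\rm odd}_{\alpha}$ is a quotient of $H_{0}/(r_{1}-r_{2})$. Let $h_{j}$ denote the complete symmetric polynomial of degree $j$. In $H_{0}$ we have the standard relations
\[h_{1}(r_{1},r_{2},r_{3},r_{4})=h_{2}(r_{1},r_{2},r_{4})=h_{3}(r_{1},r_{2})=0.\]
Set $r_{1}=r_{2}=x$ and $r_{4}=y$. The first relation eliminates $r_{3}$, and the others become $y^{2}+2xy+3x^{2}=0$ and $4x^{3}=0$. So the map in the statement is well defined and has image $H^{\rm odd}_{\alpha}$. Its source has dimension $6$.

Finally, the Euler characteristic of $A_{\alpha}$ is the coefficient of $z_{1}/z_{2}$ in
\[\prod_{i\ne j}(1-z_{i}/z_{j})=\sum_{\tau,\tau'\in\mathfrak S_{4}}{\rm sgn}(\tau\tau')\,z^{\tau\delta-\tau'\delta},\qquad\delta=(0,1,2,3).\]
We have $\tau\delta-\tau'\delta=\alpha$ exactly when $\tau\delta$ begins with a pair $(a+1,a)$ and $\tau'\delta$ is obtained by exchanging these two entries. There are six such terms, each with sign $-1$. Hence $\dim H_{\alpha}^{\rm odd}=6+\dim H_{\alpha}^{\rm even}$, and the lemma follows.
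\end{proof}

In the ring of Lemma \ref{alpha} we have $y^{3}=x^{2}y\ne0$. Since $r_{4}^{3}=\pm6P\bar P$, the class of $\theta_{12}P\bar P$ is non-zero. By Poincar\'e duality we have:

\begin{corollary}\label{eta}
There is a cocycle $\eta\in A^{5}_{-\alpha}$ such that $\theta_{12}P\bar P\eta$ is a volume form on $\fn_{4}$.
\end{corollary}

\begin{proposition}\label{table}
For $t$ outside a proper algebraic subset of $\R^{4}$, for every $j$, and for every $\lambda$ in the following table, $(H_{\sigma^{j}\lambda},\omega_{t})$ is Lefschetz with center $c(\lambda)$.
\[
\begin{array}{c|ccccccc}
\lambda&0&\pm\pi&\pm(2\alpha+\pi)&\alpha&-\alpha&\alpha+\pi&-\alpha-\pi\\ \hline
c(\lambda)&6&6&6&4&8&5&7
\end{array}
\]
The space $A_{-2\alpha-\pi}$ is spanned by $\nu=\bar P\theta_{21}\theta_{23}\theta_{31}$. The space $H_{\alpha+\pi}$ is one-dimensional in degrees $4$ and $6$ and zero otherwise, and $\omega_{t}$ acts on it by zero if $t_{1}+t_{2}=2t_{3}$.
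\end{proposition}

\begin{proof}
Being Lefschetz with a given center is a Zariski-open condition on $t$, and $\sigma$ permutes the forms $\omega_{t}$. So it suffices to find one suitable $t$ for each $\lambda$, with $j=0$. By duality, the assertion for $\lambda$ gives the assertion for $-\lambda$ with center $12-c(\lambda)$.

The case $\lambda=0$ is Lemma \ref{flag}. For $\lambda=\alpha$, take $\omega_{t}=r_{4}$ and use Lemma \ref{alpha}. We have $y^{3}\ne0$, and multiplication by $y$ sends the basis $x,y$ to the basis $xy,\,-2xy-3x^{2}$. As $H_{\alpha}$ lives in degrees $1,3,5,7$, the center is $4$.

Let $\mu\in Q_{3}\subset Q$. A monomial of weight $\mu+\pi$ contains every $\theta_{4i}$ and no $\theta_{i4}$, so $A_{\mu+\pi}=P\cdot A_{3,\mu}$. The terms of $d\theta_{ij}$ (for $i,j\le3$) and of $\omega_{t}$ which involve the index $4$ are annihilated by $P$. Hence $(H_{\mu+\pi},\omega_{t})$ is $(H_{3,\mu},\omega_{(t_{1},t_{2},t_{3})})$ with degrees raised by $3$.

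For $\mu=0$, Lemma \ref{flag} now gives the center $6$. For $\mu=2\alpha$, the space $A_{3,\mu}$ is spanned by $\theta_{12}\theta_{13}\theta_{32}$. So $A_{2\alpha+\pi}$ is a line in degree $6$, and $A_{-2\alpha-\pi}$ is spanned by the complementary monomial $\nu$. For $\mu=\alpha$, the space $A_{3,\mu}$ has the basis
\[\theta_{12},\quad\theta_{12}p_{13},\quad\theta_{12}p_{23},\quad\theta_{12}p_{13}p_{23},\quad\theta_{13}\theta_{32},\quad\theta_{13}\theta_{32}p_{12}.\]
The first four elements are closed. The differentials of the last two are $\theta_{12}(p_{23}-p_{13})$ and $\pm\theta_{12}p_{13}p_{23}$. So $H_{3,\alpha}$ has the basis $[\theta_{12}],[\theta_{12}p_{13}]$, and
\[\omega_{(t_{1},t_{2},t_{3})}[\theta_{12}]=(t_{1}+t_{2}-2t_{3})[\theta_{12}p_{13}].\]
This gives the remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{D}}

Relation \eqref{zeta} gives a Massey product on $\fn_{4}$, but the weights involved do not all have the middle center $6$. We correct the centers with three more copies of $\fn_{4}$, on which we use the non-zero product of Corollary \ref{eta}. An abelian factor then excludes all unwanted weights.

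\subsection{\bf Construction of the solvmanifold}
Let $R=\Z[\sigma]/(1+\sigma+\sigma^{2}+\sigma^{3})$. Then $Q$ is the free $R$-module generated by $\alpha$. In this section $i=\sqrt{-1}$. Let $Y=\Z[i]\oplus\Z$ be the $R$-module on which $\sigma$ acts by $(i,-1)$. Take the basis $\epsilon_{1}=(1,0)$, $\epsilon_{2}=(i,0)$, $\epsilon_{3}=(0,1)$, and put
\[\beta=\epsilon_{1}+\epsilon_{2}+\epsilon_{3}=(1+i,1).\]

Let $W$ be the six-dimensional abelian Lie algebra whose dual has a basis $w_{\mu}$ indexed by $\mu\in\{\pm\epsilon_{1},\pm\epsilon_{2},\pm\epsilon_{3}\}$. Give $w_{\mu}$ the weight $\mu$, and put $\sigma w_{\mu}=w_{\sigma\mu}$. The weights of $\bigwedge W^{\ast}$ are the vectors with all three coordinates in $\{0,\pm1\}$. The symplectic form $\omega_{W}=\sum_{k}w_{\epsilon_{k}}w_{-\epsilon_{k}}$ has weight zero. So every weight space of $\bigwedge W^{\ast}$ is Lefschetz with center $3$. The forms
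\[w=w_{\epsilon_{1}}w_{\epsilon_{2}}w_{\epsilon_{3}},\qquad\bar w=w_{-\epsilon_{1}}w_{-\epsilon_{2}}w_{-\epsilon_{3}}\]
have weights $\beta$ and $-\beta$, and $w\bar w$ is a volume form.

Consider the $66$-dimensional Lie algebra $\fn=\fn_{4}^{\oplus4}\oplus W^{\oplus3}$. It is graded by the lattice $X=Q^{4}\oplus Y^{3}$ of rank $21$, and $\sigma$ acts diagonally. Define three elements of $X$ by
\[
\begin{array}{rcrrrrrrr}
\Lambda_{1}&=(&\alpha+\pi,&-\alpha,&\alpha+\pi,&-\pi;&\beta,&0,&\beta\,),\\
\Lambda_{2}&=(&\alpha,&-\pi,&-\pi,&-\alpha;&0,&\beta,&-\beta\,),\\
\Lambda_{3}&=(&-2\alpha-\pi,&\alpha+\pi,&-\alpha,&\alpha+\pi;&-\beta,&-\beta,&0\,).
\end{array}
\]
Their sum is zero. Let $\cL=R_{\Q}\Lambda_{1}+R_{\Q}\Lambda_{2}$. The map $f\mapsto f\beta$ is injective on $R_{\Q}$, so $\dim\cL=6$ and $\dim\fs=15$. Put
\[G=\R\times(\fs\ltimes N).\]
This group is completely solvable of dimension $82$. The algebra $[\fn_{4},\fn_{4}]$ is spanned by paths of length at least $2$, so it is abelian. Hence $G$ is three-step solvable.

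By Lemma \ref{lattice}, $G$ has a lattice $\Gamma$ such that $M=\Gamma\backslash G$ has the model
\begin{equation}\label{model}
\textstyle\big(\bigwedge(\R^{16})^{\ast},0\big)\otimes\bigoplus_{\Lambda\in X\cap\cL}(\bigwedge\fn^{\ast})_{\Lambda}.
\end{equation}

\begin{lemma}\label{weights}
If $\Lambda\in X\cap\cL$ and $(\bigwedge\fn^{\ast})_{\Lambda}\ne0$, then $\Lambda=0$ or $\Lambda=\pm\sigma^{j}\Lambda_{k}$ for some $j$ and $k$.
\end{lemma}

\begin{proof}
Write $\Lambda=f\Lambda_{1}+g\Lambda_{2}$ with $f,g\in R_{\Q}$. The sum of its first and fourth components is $f\alpha$, so $f\in R$. The fourth component is $-f\pi-g\alpha$, so $g\in R$ as well.

Let $h$ be one of $f$, $g$, $f-g$. By the last three components, $h\beta=((1+i)h(i),h(-1))$ is a weight of $\bigwedge W^{\ast}$. Hence $|h(i)|\le1$ and $|h(-1)|\le1$. Since $h(i)\equiv h(-1)$ modulo $1+i$, these two numbers are both zero or both units. The map $h\mapsto(h(i),h(-1))$ is injective, and it sends the eight elements $\pm\sigma^{j}$ to the eight pairs of units. So $h=0$ or $h=\pm\sigma^{j}$.

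The integers $f(-1)$, $g(-1)$, $f(-1)-g(-1)$ cannot all be odd. So one of $f$, $g$, $f-g$ is zero, and $\Lambda$ is $g\Lambda_{2}$, $f\Lambda_{1}$ or $-f\Lambda_{3}$ respectively.
\end{proof}

\subsection{\bf The hard Lefschetz property}
Choose $t$ as in Proposition \ref{table}, with distinct coordinates. Let $\omega$ be the sum of a symplectic form on $\R^{16}$, the form $\omega_{t}$ on each copy of $\fn_{4}$, and $\omega_{W}$ on each copy of $W$. It is a non-degenerate cocycle in \eqref{model}, hence an invariant symplectic form on $M$.

Multiplication by $\omega$ preserves weights. By the K\"unneth formula, the part of $H^{\ast}(M)$ of weight $\Lambda=(\lambda_{1},\dots,\lambda_{4};\mu_{1},\mu_{2},\mu_{3})$ is
\[\textstyle\bigwedge(\R^{16})^{\ast}\otimes\bigotimes_{k=1}^{4}H_{\lambda_{k}}\otimes\bigotimes_{k=1}^{3}(\bigwedge W^{\ast})_{\mu_{k}}.\]
By Lemma \ref{weights} and Proposition \ref{table}, all factors of a non-zero part are Lefschetz. For $\Lambda=0$, $\sigma^{j}\Lambda_{1}$, $\sigma^{j}\Lambda_{2}$, $\sigma^{j}\Lambda_{3}$, the centers of the four factors $H_{\lambda_{k}}$ add up to
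\[6+6+6+6,\qquad5+8+5+6,\qquad4+6+6+8,\qquad6+5+8+5\]
respectively. Each sum is $24$. For the opposite weights the sum is $48-24=24$. So every part is Lefschetz with center $8+24+9=41=\frac12\dim M$. This proves $(1)$.

Now, on the first copy of $\fn_{4}$ only, replace $t$ by $(0,2,1,3)$. The new form is still symplectic. By Proposition \ref{table}, the first factor $H_{\alpha+\pi}$ of the part of weight $\Lambda_{1}$ splits into two lines with centers $4$ and $6$. So this part is a direct sum of non-zero Lefschetz spaces with centers $40$ and $42$. This proves $(3)$.

\subsection{\bf Non-formality}
We write elements of $\bigwedge\fn^{\ast}$ as tensor products over the seven summands of $\fn$. With $\zeta$, $\eta$, $\nu$ as in \eqref{zeta}, Corollary \ref{eta} and Proposition \ref{table}, put
\begin{align*}
a&=P\theta_{12}\otimes\eta\otimes P\theta_{12}\otimes\bar P\otimes w\otimes1\otimes w,\\
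b&=\theta_{12}\otimes\bar P\otimes\bar P\otimes\eta\otimes1\otimes w\otimes\bar w,\\
c&=(r_{2}-r_{1})\otimes1\otimes1\otimes1\otimes1\otimes1\otimes1,\\
e&=\nu\otimes P\theta_{12}\otimes\eta\otimes P\theta_{12}\otimes\bar w\otimes\bar w\otimes1,\\
\xi&=\zeta\otimes\bar P\otimes\bar P\otimes\eta\otimes1\otimes w\otimes\bar w.
\end{align*}
Their weights are $\Lambda_{1},\Lambda_{2},0,\Lambda_{3},\Lambda_{2}$, so they belong to the model \eqref{model}. The forms $a,b,c,e$ are closed, of degrees $22,18,2,25$.

We have $ab=0$ because $\theta_{12}^{2}=0$, and $bc=d\xi$ by \eqref{zeta}. So the Massey product $\langle[a],[b],[c]\rangle$ is defined. Up to sign, its elements lie in
\begin{equation}\label{coset}
[a\xi]+[a]H^{\ast}(M)+H^{\ast}(M)[c].
\end{equation}

We multiply by $[e]$. First, $ce=0$, because $A_{-2\alpha-\pi}$ vanishes in degree $8$. Next, the first tensor factor of $ae$ is a cocycle in $A^{10}_{-\alpha}$, which is exact by Lemma \ref{alpha}. The other factors are closed. So $ae$ has a primitive of weight $\Lambda_{1}+\Lambda_{3}\in\cL$, and $[a][e]=0$.

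On the other hand, the first tensor factor of $a\xi e$ is, up to sign,
\[P\,\theta_{12}\theta_{13}\theta_{32}\,\bar P\,\theta_{21}\theta_{23}\theta_{31},\]
which is a volume form on $\fn_{4}$. The next three factors are $\pm\theta_{12}P\bar P\eta$, and the last three are $\pm w\bar w$. By Corollary \ref{eta}, $a\xi e$ is a volume form on $\fn$. Since $\fn$ is unimodular, its class in \eqref{model} is non-zero.

Hence every element of \eqref{coset} has non-zero product with $[e]$. The Massey product does not contain zero, and so $M$ is not formal. This proves $(2)$ and completes the proof of Theorem \ref{D}.\qed

\section{Remarks}

\begin{remark}
Condition $(2)$ of Theorem \ref{A} cannot be replaced by the commutativity of $\fu$. The group $\Z\ltimes\Z^{2}$ of \cite[Section 7]{K1} satisfies this condition and has non-abelian unipotent hull. There a character with negative values occurs exactly once in $[\fu,\fu]$. The proof of Proposition \ref{detect} shows that this cannot happen for a lattice in a simply connected solvable Lie group.
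\end{remark}

\begin{remark}
Products with tori give solvmanifolds with properties $(1)$--$(3)$ of Theorem \ref{D} in every even dimension at least $82$. We do not know the smallest dimension of a non-formal solvmanifold with the hard Lefschetz property.
\end{remark}

\begin{remark}
For simply connected manifolds, the dependence of the hard Lefschetz property on the symplectic form was found by Cho \cite{Cho}. Theorem \ref{D} shows that it also occurs among invariant forms on a completely solvable solvmanifold.
\end{remark}

\end{document}
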